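\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\Dom{\mathcal{S}}
\def\Tor{\mathcal{T}}
\def\Id{\mathrm{Id}}
\def\Spec{\operatorname{Spec}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\ol{\overline}

\title{Whiskered parabolic tori from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the planar $(n+1)$-body problem, one body can escape with zero limit
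velocity while the other $n$ approach a prescribed Diophantine KAM torus.
Baldom\'a, Fontich and Mart\'{\i}n constructed analytic Lagrangian manifolds
of such motions, as an application of their general theorem on the invariant
manifolds of parabolic tori.

We give a short proof of the general theorem and of the application. A blow-up
turns the invariance condition into a single equation, the same for maps and
for flows. Its formal solution comes from one recursion. A maximum principle
then gives the existence and the uniqueness of the true solution. The proof
uses no function spaces, no preliminary normal form and no reduction of flows
to maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the final motions of the three body problem classified by
Chazy~\cite{Chazy} are those in which one body escapes with vanishing velocity
while the other two stay at bounded distance. McGehee~\cite{McGehee} described
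such motions as the stable manifold of a periodic orbit at infinity. This orbit
is parabolic: the vector field has no linear part in the normal directions, so
hyperbolic theory does not apply. Its invariant manifolds, or whiskers, are
nevertheless the basis of Moser's construction of oscillatory
motions~\cite{Moser}.

With more bodies, the natural bounded motions are
quasiperiodic~\cite{Arnold,Fejoz}. Take an analytic Diophantine torus of
maximal dimension of the planar $n$-body problem, and add a body at rest at
infinity. Baldom\'a, Fontich and Mart\'{\i}n~\cite{BFM20} proved that the
resulting torus of the $(n+1)$-body problem has whiskers. They deduced this
from a general theorem on analytic maps and vector fields with a parabolic
torus. It provides a whisker which is analytic in a sector and $C^\infty$ up to
the torus, and on which the dynamics is polynomial.

Their proof follows the parameterization method~\cite{CFL,BFLM}. The equation
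$F\circ K=K\circ R$ is first solved to finite order, through three coupled
families of cohomological equations. An \emph{a posteriori} theorem then
corrects the approximation. This step takes five changes of variables, a decay
estimate for the iterates of $R$, a sharp bound for the inverse of a linear
operator between weighted spaces, and term by term Lipschitz estimates fine
enough to give a contraction. Vector fields are handled by passing to the
time-one map and back. The application needs Weinstein's theorem and several
rounds of symplectic averaging. Later papers treat whiskers of higher
dimension~\cite{BFM24}, nilpotent tori~\cite{CF} and fixed points in Banach
spaces~\cite{BMS}, and they keep the fixed point scheme.

Here we keep the division into an approximation and an \emph{a posteriori}
statement, and prove both by other means. There are two observations.
\begin{enumerate}
\item Write $K(u,\varphi)=(u+u\xi,\,u\eta,\,\varphi+\psi)$ and
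$w=(\psi,\xi,\eta)$. The invariance condition becomes
\[
\DD w=u^{k}\,\GG(u,\varphi,w),
\]
where $\DD$ is the increment, or the derivative, along the orbits of $R$. All
the components now have the same order, and the averaged linear part of $\GG$
is triangular. The formal solution takes a few lines.
\item The difference of two solutions along one orbit of $R$, divided by
$u^{k+1}$, grows in a suitable norm. So it is controlled by its value at the
final time (Lemma~\ref{lem:max}). It follows that
$F^{-T}\circ K^{\le}\circ R^{T}$ converges to the whisker whenever $K^{\le}$ is
a good approximation. Only the sign of the real parts of some eigenvalues
matters, and no constant has to be computed.
\end{enumerate}
The same lemma identifies the whisker with a stable set, a step which is
omitted in~\cite{BFM20}. Moreover, the hypotheses involve only averages over
the torus. For this reason the $(n+1)$-body problem satisfies them after an
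explicit substitution, with no averaging.

The ingredients have classical antecedents. Blowing up along a characteristic
direction goes back to Briot and Bouquet, and is standard for maps tangent to
the identity~\cite{Hakim}. Limits such as the one above are the wave operators
of Nelson's proof of Sternberg's theorem~\cite{Nelson}. The growth of a
quadratic form is a cone condition, in the spirit of~\cite{McGehee,CZ}. Our
quadratic form incorporates a step of averaging which in~\cite{BFM20} is a
change of variables. Apart from basic calculus and complex analysis, we use
only the solution of the small divisors equation by Fourier series.

We recover the existence, uniqueness, regularity and conjugation results
of~\cite{BFM20}, with the same threshold $Q\ge N$ for the order of the
approximation. Two assertions of that paper need a correction, explained in
Remarks~\ref{rem:cone} and~\ref{rem:angle}, and we prove the corrected
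versions. Section~\ref{sec:results} contains the general statements.
They are applied to celestial mechanics in Section~\ref{sec:bodies} and proved
in Section~\ref{sec:proofs}, which can be read first.

\section{Statement of the main results}\label{sec:results}

\subsection{Notation}
Let $\TT^d=(\R/\Z)^d$. We use the complex domains
\[
\TT^d_\sigma=\{\theta\in(\C/\Z)^d : |\Im\theta_i|<\sigma\},\qquad
S(\beta,\rho)=\{u\in\C: 0<|u|<\rho,\ |\arg u|<\beta/2\}.
\]
Nothing below changes if each angle is given its own width $\sigma_i$. A bar
denotes the average over $\TT^d$. A holomorphic function is real analytic if it
is real at real points.

For $\omega\in\R^d$ and $l\in\Z^d\setminus\{0\}$, the divisor of index $l$ is
$e^{2\pi i\,l\cdot\omega}-1$ in the case of maps and $2\pi i\,l\cdot\omega$ in
the case of flows. We call $\omega$ \emph{non-resonant} if no divisor vanishes,
and \emph{Diophantine} if their moduli are bounded below by a positive constant
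times a power of $1/|l|$.

All objects may depend on a parameter $\lambda$, which we do not write. It
ranges over a complex neighbourhood $\Lambda_\C$ of a compact set $\Lambda$ of
real parameters. We fix $\sigma_0>0$. The symbols $\OO(\cdot)$ are uniform when
the angles and the parameter range over a relatively compact subset of
$\TT^d_{\sigma_0}\times\Lambda_\C$. A \emph{sectorial domain of width}
$\sigma<\sigma_0$ is a set
\[
\Dom=S(\beta,\rho)\times\TT^d_\sigma\times\Lambda'_\C,
\]
where $\Lambda'_\C$ is a neighbourhood of $\Lambda$, relatively compact in
$\Lambda_\C$.

\subsection{Results for maps}
Let $N\ge2$, $m\ge0$ and $(x,y,\theta)\in\R\times\R^m\times\TT^d$. Consider
\begin{equation}\label{eq:F}
\begin{gathered}
F(x,y,\theta)=(x+f,\ y+g,\ \theta+\omega+h),\\
f,g=\OO(|(x,y)|^N),\qquad h=\OO(|(x,y)|^{N-1}),
\end{gathered}
\end{equation}
where $f,g,h$ are real analytic for $(x,y)$ near $0$ and
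$(\theta,\lambda)\in\TT^d_{\sigma_0}\times\Lambda_\C$. Let $f_N,g_N,h_{N-1}$ be
their homogeneous parts in $(x,y)$ of the indicated degrees, and put
\[
a(\theta)=-f_N(1,0,\theta),\qquad B(\theta)=\partial_yg_N(1,0,\theta),\qquad
c(\theta)=(g_N,h_{N-1})(1,0,\theta).
\]
Our hypothesis is
\begin{equation}\label{eq:H}\tag{H}
\ol c\equiv0,\qquad\text{and}\qquad
\ol a>0,\quad \Re\Spec\ol B>-\ol a\quad\text{for }\lambda\in\Lambda.
\end{equation}
We look for solutions of $F\circ K=K\circ R$ of the form
\begin{equation}\label{eq:KR}
\begin{gathered}
K(u,\varphi)=\big(u+\OO(u^2),\ \OO(u^2),\ \varphi+\OO(u)\big),\\
R(u,\varphi)=(u+Y(u,\varphi),\ \varphi+\omega),\qquad
Y=-\ol a\,u^N+\OO(u^{N+1}).
\end{gathered}
\end{equation}
An \emph{approximate solution of order} $Q$ is a pair $(K^\le,R)$ of the
form~\eqref{eq:KR}, holomorphic on some set
$S(\beta_0,\rho_0)\times\TT^d_{\sigma_0}\times\Lambda_\C$, such that
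\[
F\circ K^\le-K^\le\circ R=\big(\OO(u^{Q+N}),\ \OO(u^{Q+N}),\ \OO(u^{Q+N-1})\big)
\]
wherever the left hand side is defined.

\begin{theorem}[\emph{A posteriori} result]\label{thm:post}
Assume~\eqref{eq:H}. Assume also that $\omega$ is non-resonant, or that $a,B,c$
are independent of $\theta$. Let $(K^\le,R)$ be an approximate solution of
order $Q\ge N$, and let $\sigma<\sigma_0$. Then there is a sectorial domain
$\Dom$ of width $\sigma$, forward invariant under $R$, on which exactly one
holomorphic map $K$ satisfies
\[
F\circ K=K\circ R,\qquad K-K^\le=\big(\OO(u^{Q+1}),\ \OO(u^{Q+1}),\ \OO(u^{Q})\big).
\]
It is given by $K=\lim_{T\to\infty}F^{-T}\circ K^\le\circ R^T$.
\end{theorem}

\begin{theorem}[Approximate solutions]\label{thm:formal}
Let $\omega$ be Diophantine and $\ol c\equiv0$. Assume that, on $\Lambda_\C$,
$\ol a\ne0$ and $\ol B+j\ol a$ is invertible for all integers $j\ge2$. Then
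there is a real analytic function $b(\lambda)$ such that, with
\begin{equation}\label{eq:Y}
Y=-\ol a\,u^N+b\,u^{2N-1},
\end{equation}
there are approximate solutions $(K^{(Q)},R)$ of every order $Q\ge1$. Each
$K^{(Q)}$ is a polynomial in $u$. Its coefficients are real analytic and are
computed by the recursion~\eqref{eq:rec}.
\end{theorem}

\begin{corollary}[The stable manifold]\label{cor:main}
Assume~\eqref{eq:H}, let $\omega$ be Diophantine and let $\sigma<\sigma_0$. On
an $R$-invariant sectorial domain of width $\sigma$, the equation
$F\circ K=K\circ R$ has a real analytic solution of the
form~\eqref{eq:KR},~\eqref{eq:Y}, with the following properties.
\begin{enumerate}
\item For real arguments, $K$ is $C^\infty$ in $(u,\varphi,\lambda)$ up to
$u=0$.
\item The pair of components $(K_x,K_\theta)$ is injective in $(u,\varphi)$. In
particular, if $m=0$, $K$ is an analytic conjugation between $R$ and $F$.
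\item Let $\lambda\in\Lambda$. The orbits on $W^s=K((0,\rho)\times\TT^d)$ tend
to the torus $\{x=0,\,y=0\}$, with $x>0$ and $y/x\to0$. Conversely, for small
$\delta$, every forward orbit contained in the cone
$\{0<x<\delta,\ |y|<\delta x\}$ lies on $W^s$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~2.1 and Corollaries~2.5 and~2.6 of~\cite{BFM20} concern the case
$c\equiv0$, $h_{N-1}\equiv0$, $\Re\Spec\ol B>0$, with ``Diophantine'' in place
of ``non-resonant''. They are proved there near one value of the parameter,
which amounts to taking $\Lambda$ to be a point. That paper also computes
formal solutions for general $h$ of order less than $N$. It obtains no
invariant manifold from them, and we do not treat them.
\end{remark}

\begin{remark}\label{rem:cone}
In~\cite[Corollary~2.5]{BFM20} the converse in (3) is stated with a half ball
instead of a cone. Some restriction is necessary. The map
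\[
(x,y,\theta)\mapsto(x-x^2,\ y+xy-y^2,\ \theta+\omega)
\]
satisfies the hypotheses of that corollary. Yet both $\{y=0\}$ and $\{y=2x\}$
are invariant, and their points with small $x>0$ tend to the torus.
Stable sets relative to cones are also the ones used in~\cite{BMS}.
\end{remark}

\subsection{Results for flows}
Let $X=(f,\,g,\,\omega+h)$ be a vector field, with $f,g,h$ as in~\eqref{eq:F}.
Denote by $F^t$ its flow and by $R^t$ the flow of $\dot u=Y$,
$\dot\varphi=\omega$.

\begin{theorem}\label{thm:flows}
Theorems~\ref{thm:post} and~\ref{thm:formal} and Corollary~\ref{cor:main} hold
for $X$, with $F\circ K-K\circ R$ replaced throughout by
$X\circ K-\partial_uK\,Y-\partial_\varphi K\,\omega$.
\end{theorem}

This includes vector fields that are quasiperiodic in time, that is, analytic
functions of additional angles $\tau=\nu t$. Append the equation
$\dot\tau=\nu$, so that the frequency vector is $(\omega,\nu)$. The function
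$K_\tau-\tau$ is constant along the orbits of $R^t$ and tends to zero on them.
Hence $K_\tau=\tau$, and setting $\tau=\nu t$ gives a quasiperiodic solution of
\[
X(K,t)=\partial_uK\,Y+\partial_\varphi K\,\omega+\partial_tK .
\]
In this way we obtain Theorem~2.7 and Corollaries~2.11 and~2.12
of~\cite{BFM20}, again with the cone of Remark~\ref{rem:cone}.

\section{The whiskers of infinity in the planar
\texorpdfstring{$(n+1)$}{(n+1)}-body problem}\label{sec:bodies}

We rescale masses and lengths so that the gravitational constant and the total
mass are $1$. Let $re^{i\alpha}$ be the position of the last body relative to
the centre of mass of the other $n$. Put $v=\dot r$ and $G=r^2\dot\alpha$, and
introduce McGehee's variable $x$ by $r=2/x^2$. Expanded about their centre of
mass, the potential of the first $n$ bodies has no term in $r^{-2}$. Divided by
their total mass, it therefore equals
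\[
-r^{-1}+\OO(r^{-3})=-\tfrac12x^2+x^6V,
\]
where $V$ is analytic in $x^2$, in $\alpha$ and in the positions of those
bodies. Both in the restricted and in the full problem, the last body obeys
\begin{equation}\label{eq:outer}
\dot x=-\tfrac14x^3v,\quad
\dot v=-\tfrac14x^4+\tfrac18G^2x^6+\OO(x^8),\quad
\dot\alpha=\tfrac14Gx^4,\quad \dot G=\OO(x^6).
\end{equation}
We take as parameter $\lambda=(\alpha_0,G_0)$, with $\alpha_0\in[0,2\pi]$ and
$G_0$ in any compact interval, and set
\[
y_1=v-x,\qquad y_2=G-G_0,\qquad y_3=\alpha-\alpha_0+G_0x .
\]
Writing $\OO_5$ for $\OO(|(x,y)|^5)$, equations~\eqref{eq:outer} become
\begin{equation}\label{eq:outer2}
\begin{aligned}
\dot x&=-\tfrac14x^4-\tfrac14x^3y_1, &\qquad \dot y_1&=\tfrac14x^3y_1+\OO_5,\\
\dot y_2&=\OO_5, & \dot y_3&=-\tfrac14G_0x^3y_1+\OO_5 .
\end{aligned}
\end{equation}

\subsection{The restricted problem}
Suppose that the last body is massless and that the positions of the others are
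analytic functions of $\theta\in\TT^d$, where $\dot\theta=\omega$ is
Diophantine. System~\eqref{eq:outer2} has $N=4$, $a=1/4$, $c=0$ and
$\Spec B=\{0,1/4\}$. So~\eqref{eq:H} holds, and Theorem~\ref{thm:flows} and
time reversal give the following result~\cite[Proposition~3.1]{BFM20}.

\begin{proposition}
Each torus $\{x=v=0,\ \alpha=\alpha_0,\ G=G_0\}$ has stable and unstable
manifolds of dimension $d+1$. They have parameterizations which are analytic on
a sectorial domain and $C^\infty$ up to the torus.
\end{proposition}

\subsection{The full problem}
Let $n\ge2$ and $d=2(n-1)$. Let $\zeta\in\R^{2d}$ collect the Jacobi
coordinates and momenta of the first $n$ bodies. Denote by $H_1(\zeta)$ the
Hamiltonian of their $n$-body problem and by $\Omega_1$ the standard symplectic
form. If $\mu=m_n(1-m_n)$ is the reduced mass of the last body, the equations
of motion are $\Omega(X,\cdot)=dH$, with
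\begin{align*}
H&=H_1(\zeta)+\mu\big(\tfrac12v^2+\tfrac18G^2x^4-\tfrac12x^2
      +x^6V(x^2,\alpha,\zeta)\big),\\
\Omega&=\Omega_1+\mu\,(-4x^{-3}\,dx\wedge dv+d\alpha\wedge dG).
\end{align*}
Let $\iota:\TT^d\to\R^{2d}$ be an analytic embedding such that the curves
$\iota(\theta+\omega t)$ are solutions of $H_1$, with $\omega$ Diophantine.
Such tori exist, for instance, for planetary masses~\cite{Arnold,Fejoz}. The
sets
\[
\Tor_{\alpha_0,G_0}=\{\zeta\in\iota(\TT^d),\ x=v=0,\ \alpha=\alpha_0,\ G=G_0\}
\]
are parabolic invariant tori with frequency $\omega$. The next statement
is~\cite[Theorem~3.3]{BFM20}, with the additional information that the
coefficient $b$ in~\eqref{eq:Y} vanishes.

\begin{theorem}\label{thm:bodies}
The torus $\Tor_{\alpha_0,G_0}$ has a stable manifold with a parameterization
\begin{equation}\label{eq:expansion}
\begin{gathered}
\zeta=\iota(\varphi)+\OO(u),\qquad x=u+\OO(u^3),\qquad v=u+\OO(u^3),\\
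\alpha=\alpha_0-G_0u+\OO(u^3),\qquad G=G_0+\OO(u^4),
\end{gathered}
\end{equation}
in which the flow is $\dot u=-u^4/4$, $\dot\varphi=\omega$. The
parameterization is real analytic in $(u,\varphi,\alpha_0,G_0)$ on a sectorial
domain, and $C^\infty$ up to $u=0$. For fixed $G_0$, the union of these
manifolds over $\alpha_0$ is a Lagrangian stable manifold of the
$(2n-1)$-dimensional torus $\bigcup_{\alpha_0}\Tor_{\alpha_0,G_0}$. There are
unstable manifolds with the corresponding properties.
\end{theorem}

\begin{remark}\label{rem:angle}
In the arXiv version of~\cite{BFM20} the term $-G_0u$ is missing from the
expansion of the angle, and the leading coefficients of $x$ and of the radial
momentum depend differently on the masses. Once $\dot u=-u^4/4+\OO(u^7)$ is
prescribed, equations~\eqref{eq:outer} force the leading terms
in~\eqref{eq:expansion}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
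\emph{Existence.} The form $\iota^*\Omega_1$ is invariant under a dense group
of translations, hence constant. It is also exact, hence zero (this is Herman's
argument). As in~\cite{LGJV}, choose analytic vectors $e_j(\theta)$ with
$\Omega_1(\partial_i\iota,e_j)=\delta_{ij}$, for instance those of least
Euclidean norm. Then $\zeta=\iota(\theta)+\sum_jI_je_j(\theta)$ defines
coordinates $(\theta,I)$ near the torus, in which
\[
\begin{gathered}
H_1=\text{const}+\omega\cdot I+\OO(|I|^2),\\
\Omega_1(\partial_{\theta_i},\partial_{I_j})=\delta_{ij}+\OO(|I|),\qquad
\Omega_1(\partial_{\theta_i},\partial_{\theta_j})=\OO(|I|^2).
\end{gathered}
\]
In the last formula the coefficient of $I_l$ is
$\Omega_1(\partial_i\iota,\partial_je_l)-\Omega_1(\partial_j\iota,\partial_ie_l)$,
which vanishes because both terms equal
$-\Omega_1(\partial_i\partial_j\iota,e_l)$. Evaluating
$\Omega(X,\cdot)=dH$ on $\partial_{\theta_i}$ gives the first of the equations
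\[
\dot I=-\mu x^6\partial_\theta V_0(\alpha,\theta)+\OO(|I|^2+x^8),\qquad
\dot\theta=\omega+\OO(|I|+x^6),
\]
where $V_0=V(0,\alpha,\iota(\theta))$; the second is immediate. Put
$I=x^2y_4$. Then~\eqref{eq:outer2} is completed by the analytic equations
\begin{align*}
\dot y_4&=\tfrac12x^3y_4-\mu x^4\partial_\theta V_0(\alpha_0,\theta)
          +\OO(x^2|y|^2)+\OO_5,\\
\dot\theta&=\omega+\OO(x^2|y|+x^6).
\end{align*}
Thus $N=4$, $a=1/4$ and $\Spec B=\{0,1/4,1/2\}$. The only component of $c$
which may be nonzero is $-\mu\,\partial_\theta V_0$, and its average is zero.
So~\eqref{eq:H} holds. Theorem~\ref{thm:flows} gives a stable manifold with the
required regularity, on which
\[
x=u+\OO(u^2),\quad y=\OO(u^2),\quad I=\OO(u^4),\quad
\theta=\varphi+\OO(u),\quad \dot u=-\tfrac14u^4+bu^7 .
\]
It depends periodically on $\alpha_0$, because the recursion~\eqref{eq:rec} and
the limit in Theorem~\ref{thm:post} involve no choices.

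\emph{The expansions.} Along the orbits on the manifold,
$\int_0^\infty u_t^l\,dt=\OO(u_0^{l-3})$ for $l>3$. The angular momentum of the
first $n$ bodies is constant on $\iota(\TT^d)$, where orbits are dense. So the
conservation of the total angular momentum gives $G-G_0=\OO(|I|)=\OO(u^4)$.
By~\eqref{eq:outer}, the derivative of $v^2+\frac14G_0^2x^4-x^2$ is $\OO(u^9)$.
This quantity tends to zero, so it is $\OO(u^6)$, and
$v/x=1-\frac18G_0^2x^2+\OO(u^4)$. It follows that
\[
Z=\tfrac43x^{-3}+\tfrac12G_0^2x^{-1}-\tfrac43u^{-3}
\qquad\text{satisfies}\qquad
\frac{d}{dt}\,(Z+16\,b\log u)=\OO(u^4).
\]
Integrating from a fixed level of $u$, we get $Z=-16\,b\log u+\OO(1)$. Since
$u^3Z$ is $C^\infty$ at $u=0$, Taylor's formula forces $b=0$. Hence $Z$ is
bounded, which gives $x=u+\OO(u^3)$ and $v=u+\OO(u^3)$. Finally, the derivative
of $\alpha+G_0u$ is $\OO(u^6)$, so $\alpha+G_0u=\alpha_0+\OO(u^3)$.

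\emph{The Lagrangian property.} Fix $G_0$. For small $u$, the variables
$(u,\varphi,\alpha_0)$ parameterize a manifold of dimension $d+2$, half that of
the phase space. By~\eqref{eq:expansion}, smoothness and $\iota^*\Omega_1=0$,
the restriction of $\Omega$ to a torus $\{u=\text{const}\}$ is $\OO(u)$. The
flow preserves $\Omega$, maps these tori onto one another by translations, and
sends $u$ to $0$. Hence $\Omega$ vanishes on each of them. The remaining
tangent direction is $X$, and $\Omega(X,\cdot)=dH$ vanishes on the manifold,
where $H$ equals its constant value on the limit torus.

Changing the sign of all the momenta reverses time and changes $\Omega$ into
$-\Omega$. Applied to the stable manifolds of the reversed tori, it gives the
unstable manifolds.
\end{proof}

\section{Proofs of the results. Maps and flows}\label{sec:proofs}

We treat maps and flows together, so that Theorem~\ref{thm:flows} needs no
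separate proof.

\subsection{Notation and the blown-up equation}
Put $k=N-1\ge1$. Time $t$ is an integer for maps and a real number for flows.
For a curve $v_t$ we write
\[
\DD v_t=v_{t+1}-v_t,\quad v_t^+=v_{t+1}\quad\text{(maps)},\qquad\quad
\DD v_t=\dot v_t,\quad v_t^+=v_t\quad\text{(flows)}.
\]
In both cases $\DD(vz)=(\DD v)z+v^+\DD z$. On functions of $(u,\varphi)$ these
operations are taken along the orbits of $R$. Thus $\DD u=Y$, and the
invariance equation is $\DD K=(f,g,\omega+h)\circ K$ in both cases.

On functions $s(\varphi)$ we write $L$ instead of $\DD$, so that $Ls$ is
$s(\cdot+\omega)-s$ or $\partial_\varphi s\,\omega$. This operator multiplies
each Fourier coefficient by the corresponding divisor. If $\omega$ is
Diophantine, $L$ is therefore invertible on the holomorphic functions on
$\TT^d_{\sigma_0}\times\Lambda_\C$ with zero average: division by the divisors
does not change the exponential rate of decay of the coefficients.

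Now substitute
\[
K=(u+u\xi,\ u\eta,\ \varphi+\psi),\qquad w=(\psi,\xi,\eta).
\]
By the product rule, the invariance equation becomes
\begin{equation}\label{eq:BB}
\DD w=u^k\GG(u,\varphi,w),\qquad
u^k\GG=\Big(h\circ K,\ \frac{(f,g)\circ K-Y\cdot(1+\xi,\eta)}{u^+}\Big).
\end{equation}
If $E$ is the error of $K$ in the invariance equation, the error of $w$ is
\[
\EE(w):=u^k\GG(u,\varphi,w)-\DD w=(E_\theta,\ E_x/u^+,\ E_y/u^+).
\]
So an approximate solution of order $Q$ is a function $w^\le=\OO(u)$ with
$\EE(w^\le)=\OO(u^{k+Q})$, and Theorem~\ref{thm:post} asks for a solution
$w=w^\le+\OO(u^Q)$ of~\eqref{eq:BB}.

The function $\GG$ is holomorphic for small $w$, and
\begin{equation}\label{eq:G0}
\GG=(h_{N-1},f_N,g_N)(1+\xi,\eta,\varphi+\psi)+\ol a\,(0,1+\xi,\eta)+\OO(u).
\end{equation}
Differentiating, we obtain
\begin{equation}\label{eq:A}
\partial_w\GG=A(\varphi)+\OO(|u|+|w|),\qquad
\ol A=\begin{pmatrix}0&0&*\\0&-k\ol a&*\\0&0&\ol B+\ol a\end{pmatrix}.
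\end{equation}
Indeed, the first column of $A$ consists of derivatives of $a$ and $c$ with
respect to the angles, which have zero average. By homogeneity, the second
column consists of $\ol a-Na$ and of multiples of the components of $c$. If
$a,B,c$ are independent of $\theta$, then $A$ itself has the shape of $\ol A$,
and only the entries $*$ can depend on $\varphi$.

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $J$ be a holomorphic square matrix function on $\TT^d_{\sigma_0}$ with
$\Re\Spec\ol J>0$. Suppose that $\omega$ is non-resonant, or that $J$ is block
triangular with constant diagonal blocks. Given $\sigma<\sigma_0$ and $C_0>0$,
there are $\eps,C>0$ with the following property. Let $M\ge0$, and let curves
$r_t\in(0,\eps)$, $\varphi_t\in\TT^d_\sigma$ and $v_t$ satisfy
\[
|\DD r|\le C_0r^2,\qquad |\DD\varphi-\omega|\le\eps,\qquad
|\DD v-rJ(\varphi)v|\le r\,(\eps|v|+M)
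\]
from time $0$ to time $T\le\infty$. If $T<\infty$ and $v_T=0$, or if $T=\infty$
and $v$ is bounded, then $|v_0|\le CM$.
\end{lemma}

\begin{proof}
There are a Hermitian product, a constant $\kappa>0$ and a matrix valued
trigonometric polynomial $U$ such that
\[
\Re\langle(J-LU)(\varphi)\,z,z\rangle\ge\kappa|z|^2
\qquad\text{for all $z$ and all }\varphi\in\TT^d_\sigma .
\]
In the triangular case take $U=0$. Choose a basis which makes $J$ triangular,
rescale it until the off-diagonal entries are small, and declare it
orthonormal. In the non-resonant case do this for the constant matrix $\ol J$,
and let $LU$ be a long enough truncation of the Fourier series of $J-\ol J$. We
use the new norm, which only affects the constants.

Put $z=(\Id-rU(\varphi))v$, so that $z-v=\OO(\eps|v|)$. The hypotheses give
$\DD(rU(\varphi))=r\,(LU(\varphi)+\OO(\eps))$ and $\DD v=r\,\OO(|v|+M)$. By the
product rule,
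\[
\DD z=r\,\big((J-LU)z+\OO(\eps|z|+M)\big).
\]
Moreover $\DD|z|^2\ge2\Re\langle\DD z,z\rangle$, with equality for flows and
with difference $|\DD z|^2$ for maps. So, for small $\eps$ and a suitable
constant $C_1$,
\[
\DD\Phi\ge\kappa\,r\,\Phi,\qquad\text{where }\Phi=|z|^2-C_1M^2 .
\]
Suppose that $\Phi_0>0$. Then $\Phi$ increases, which excludes $v_T=0$. Also
$\DD\Phi\ge\kappa r\Phi_0$, and $\DD(1/r)\le2C_0$ shows that
$r_t\ge(r_0^{-1}+2C_0t)^{-1}$. Hence $\Phi$ is unbounded if $T=\infty$. In both
cases we conclude that $\Phi_0\le0$.
\end{proof}

With $\eps/2$ in place of $\eps$, the conclusion holds for every matrix
function within $\eps/2$ of $J$ on $\TT^d_\sigma$. So, if $J$ depends
continuously on $\lambda$ and satisfies the hypotheses for $\lambda\in\Lambda$,
by compactness the same $\eps$ and $C$ serve on a complex neighbourhood of
$\Lambda$.

\subsection{Existence of the manifold. Proof of
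Theorem~\ref{thm:post}}\label{sec:existence}

\emph{The domain.} Fix a small $\beta$ and put $r=|u|^k$, $\chi=\arg u$.
By~\eqref{eq:KR},
\[
\DD\log u=-|\ol a|\,r\,\big(e^{ik\chi}+o(1)\big),
\]
where $o(1)$ tends to zero as $\rho\to0$ and $\Lambda'_\C$ shrinks to
$\Lambda$. The real part shows that $|u|$ decreases. The imaginary part shows
that $|\DD\chi|<\beta/4$, and that $\DD\chi$ and $\chi$ have opposite signs
when $|\chi|\ge\beta/4$. Hence the $R$-orbit $p_t=(u_t,\varphi_t)$ of a point
$p\in\Dom$ stays in $\Dom$. Along it $|u_t|$ decreases to $0$, and
$|\DD r|\le C_0r^2$ with $C_0$ depending only on $k$ and $\max|\ol a|$.

\emph{Comparison.} Fix a small $\delta$. A \emph{lift} of the orbit $p_t$ is a
curve $w_t$ in the ball $\{|w|<\delta\}$ with
$\DD w_t=u_t^k\GG(p_t,w_t)$. Lifts are orbits of $F$, written in the variables
$w$. Let $w_t$ be a lift, and let $w'_t$ be a curve in the same ball which
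satisfies this equation up to an error of size at most $M|u_t|^{k+N}$. Put
$v=u^{-N}(w-w')$. We have $\DD(u^{-N})=u^{k-N}(N\ol a+\OO(u))$ and
$u^k=r(1+\OO(\beta))$. So~\eqref{eq:A} and the mean value theorem give
\[
|\DD v-r\,(A+N\ol a)\,v|\le r\,\big(\OO(\delta+\beta+\rho)\,|v|+2M\big).
\]
The diagonal blocks of $\ol A+N\ol a$ are $N\ol a$, $\ol a$ and
$\ol B+(N+1)\ol a$. Thus Lemma~\ref{lem:max} applies to $J=A+N\ol a$ when
$\delta,\beta,\rho$ are small, and it gives
\begin{equation}\label{eq:comp}
|w_0-w'_0|\le2CM|u_0|^N
\end{equation}
provided that $w_T=w'_T$, or that $T=\infty$ and $w_t-w'_t=\OO(u_t^N)$. From
now on only $\rho$ is reduced. In particular $\beta$ and $\Lambda'_\C$ do not
depend on $Q$ or on the constants in the estimates of $w^\le$.

\emph{Solving backwards.} Given $p\in\Dom$ and $T<\infty$, start from
$w_T=w^\le(p_T)$ and follow the lift backwards. As long as it exists on
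$[s,T]$, we can apply~\eqref{eq:comp} on that interval to $w'_t=w^\le(p_t)$.
Since $Q\ge N$ and $|u_t|$ decreases, we may take $M=\OO(|u_s|^{Q-N})$. Hence
\begin{equation}\label{eq:bound}
|w_s-w^\le(p_s)|\le C'|u_s|^Q,
\end{equation}
with $C'$ independent of $p,s,T$. In particular $|w_s|<\delta/2$ if $\rho$ is
small. So the lift can be continued back to time $0$. For flows this is because
it cannot approach the boundary of the ball. For maps,
$w\mapsto w+u^k\GG(p,w)$ is $\OO(\rho)$-close to the identity in the $C^1$
norm, so it has a holomorphic inverse from $\{|w|<\delta/2\}$ into the ball.
Let $w^T(p)$ be the value at time $0$. The functions $w^T$ are holomorphic and
uniformly bounded on $\Dom$. They represent $F^{-T}\circ K^\le\circ R^T$.

\emph{The limit.} By continuous dependence on initial conditions, every limit
point of $w^T(p)$ as $T\to\infty$ is the initial value of a lift which
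satisfies~\eqref{eq:bound} for all $s\ge0$. By~\eqref{eq:comp} with $M=0$,
there is at most one lift with $w_t-w^\le(p_t)=\OO(u_t^N)$. Therefore
$w(p)=\lim w^T(p)$ exists. It is holomorphic by Montel's theorem, and
$w-w^\le=\OO(u^Q)$. The uniqueness of the lift, applied at the point $p_t$,
gives $w(p_t)=w_t$. This means that $w$ solves~\eqref{eq:BB}.

Any other holomorphic solution of the form $w^\le+\OO(u^N)$ also provides such
lifts when $|u|$ is small. So it equals $w$ there, and on $\Dom$ by analytic
continuation. \qed

\subsection{The formal manifold. Proof of Theorem~\ref{thm:formal}}
With $Y$ as in~\eqref{eq:Y}, the function $\GG$ is holomorphic at $u=0$. By
\eqref{eq:BB}, if $w=\OO(u)$ is a polynomial in $u$, the contribution of $b$ to
$\EE(w)$ is $-b\,u^{2k}(0,1,0)+\OO(u^{2k+1})$.

We construct polynomials $w^{(j)}=\OO(u)$, starting from $w^{(0)}=0$, such that
\[
\EE(w^{(j)})=u^{k+j}E_j(\varphi)+\OO(u^{k+j+1}).
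\]
Try $w^{(j+1)}=w^{(j)}+u^jq_j+u^{k+j}s_j(\varphi)$, with $q_j$ constant and
$q_0=0$. Up to $\OO(u^{k+j+1})$, the correction adds $u^{k+j}Aq_j$ to $u^k\GG$
and $u^{k+j}(Ls_j-j\ol a\,q_j)$ to $\DD w$. So we need
$Ls_j=E_j+(A+j\ol a)q_j$, which we solve by taking
\begin{equation}\label{eq:rec}
(\ol A+j\ol a)\,q_j=-\ol E_j,\qquad
s_j=L^{-1}\big(E_j+(A+j\ol a)\,q_j\big).
\end{equation}
For $j=0$ the first equation holds, because $E_0=\GG(0,\cdot,0)$ has zero
average by~\eqref{eq:G0}. For $j\ge1$ the diagonal blocks of $\ol A+j\ol a$ are
$j\ol a$, $(j-k)\ol a$ and $\ol B+(j+1)\ol a$, so $q_j$ is determined unless
$j=k$. For $j=k$ we set the $\xi$-component of $q_k$ equal to zero. The first
and third rows determine the other components, and the second row determines
$b$, which did not enter the earlier steps. All these operations preserve real
analyticity. \qed

\subsection{Properties of the manifold. Proof of Corollary~\ref{cor:main}}
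Shrink $\Lambda_\C$ so that $\ol a$ and the eigenvalues of $\ol B+\ol a$ have
positive real part on it. Then Theorem~\ref{thm:formal} applies. Let $w$ be the
solution which Theorem~\ref{thm:post} associates with $w^{(N)}$, for a width
slightly larger than $\sigma$. The limit formula shows that it is real at real
points.

(1) For $Q\ge N$ we have $w^{(Q)}=w^{(N)}+\OO(u^N)$. By the uniqueness proved
in Section~\ref{sec:existence}, the solution associated with $w^{(Q)}$ equals
$w$ for small $|u|$. Hence $w-w^{(Q)}=\OO(u^Q)$ in the sector. By Cauchy's
estimates, on discs of radius proportional to $u$, all the derivatives of
$w-w^{(Q)}$ of order less than $Q$ tend to zero as $u\to0^+$. Since $Q$ is
arbitrary, $w$ and $K$ are $C^\infty$ up to $u=0$.

(2) Pass to an invariant sectorial domain of width $\sigma$ and smaller
$\beta$. By~\eqref{eq:KR} and Cauchy's estimates,
\[
D(K_x,K_\theta)=\begin{pmatrix}1&0\\ \OO(1)&\Id\end{pmatrix}+\OO(\rho).
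\]
In the norm $|u|+\sqrt\rho\,|\varphi|$ this matrix is $\OO(\sqrt\rho)$-close to
the identity. After lifting the angles the domain is convex, so
$(K_x,K_\theta)$ is injective for small $\rho$.

(3) The first assertion follows from $u_t\to0$ and~\eqref{eq:KR}. By (1) and
the inverse function theorem, near the torus $W^s$ is a graph
$y=\gamma(x,\theta)=\OO(x^2)$, smooth up to $x=0$. Along the orbits of $F$ we
have $\DD(y-\gamma(x,\theta))=\Gamma(x,y,\theta)$, where $\Gamma$ vanishes on
the graph, by invariance. For $0<x<\delta$ and $y=\OO(\delta x)$,
\[
\partial_y\Gamma=\partial_yg-\partial_x\gamma\,\partial_yf
 -\partial_\theta\gamma\,\partial_yh=x^k\big(B(\theta)+\OO(\delta)\big),
\]
where, for maps, the derivatives of $\gamma$ are evaluated at the image point.
In the same region $\DD x=-x^N(a(\theta)+\OO(\delta))$ and
$\DD\theta=\omega+\OO(\delta)$. So, along an orbit contained in the cone,
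$v=(y-\gamma(x,\theta))/x$ is bounded and satisfies
\[
\DD v=x^k\big(B(\theta)+a(\theta)+\OO(\delta)\big)\,v .
\]
Lemma~\ref{lem:max}, with $J=B+a$, $r=x^k$ and $M=0$, gives $v_0=0$. Hence the
orbit lies on $W^s$. \qed

\begin{thebibliography}{BFLM07}

\bibitem[Arn63]{Arnold}
V.~I. Arnold.
Small denominators and problems of stability of motion in classical and
celestial mechanics.
\emph{Russian Math. Surveys}, 18(6):85--191, 1963.

\bibitem[BFLM07]{BFLM}
I.~Baldom\'a, E.~Fontich, R.~de~la Llave, and P.~Mart\'{\i}n.
The parameterization method for one-dimensional invariant manifolds of higher
dimensional parabolic fixed points.
\emph{Discrete Contin. Dyn. Syst.}, 17:835--865, 2007.

\bibitem[BFM20]{BFM20}
I.~Baldom\'a, E.~Fontich, and P.~Mart\'{\i}n.
Whiskered parabolic tori in the planar $(n+1)$-body problem.
\emph{Comm. Math. Phys.}, 374:63--110, 2020.
Numbering and comments refer to the version of December 2018, arXiv:1812.01286.

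\bibitem[BFM24]{BFM24}
I.~Baldom\'a, E.~Fontich, and P.~Mart\'{\i}n.
Invariant manifolds of degenerate tori and double parabolic orbits to infinity
in the $(n+2)$-body problem.
arXiv:2401.05742, 2024.

\bibitem[BMS26]{BMS}
I.~Baldom\'a, P.~Mart\'{\i}n, and D.~Scarcella.
Degenerate fixed points of maps in Banach spaces and lattices with decay and
their invariant manifolds.
arXiv:2607.25577, 2026.

\bibitem[CF23]{CF}
C.~Cuf\'{\i}-Cabr\'e and E.~Fontich.
Invariant manifolds of maps and vector fields with nilpotent parabolic tori.
arXiv:2310.05630, 2023.

\bibitem[CFL03]{CFL}
X.~Cabr\'e, E.~Fontich, and R.~de~la Llave.
The parameterization method for invariant manifolds I: Manifolds associated to
non-resonant subspaces.
\emph{Indiana Univ. Math. J.}, 52:283--328, 2003.

\bibitem[Cha22]{Chazy}
J.~Chazy.
Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps
cro\^{\i}t ind\'efiniment.
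\emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 39:29--130, 1922.

\bibitem[CZ11]{CZ}
M.~J. Capi\'nski and P.~Zgliczy\'nski.
Cone conditions and covering relations for topologically normally hyperbolic
invariant manifolds.
arXiv:1103.1959, 2011.

\bibitem[F\'ej04]{Fejoz}
J.~F\'ejoz.
D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme
plan\'etaire (d'apr\`es Herman).
\emph{Ergodic Theory Dynam. Systems}, 24:1521--1582, 2004.

\bibitem[Hak98]{Hakim}
M.~Hakim.
Analytic transformations of $(\mathbb{C}^p,0)$ tangent to the identity.
\emph{Duke Math. J.}, 92:403--428, 1998.

\bibitem[LGJV05]{LGJV}
R.~de~la Llave, A.~Gonz\'alez, \`A.~Jorba, and J.~Villanueva.
KAM theory without action-angle variables.
\emph{Nonlinearity}, 18:855--895, 2005.

\bibitem[McG73]{McGehee}
R.~McGehee.
A stable manifold theorem for degenerate fixed points with applications to
celestial mechanics.
\emph{J. Differential Equations}, 14:70--88, 1973.

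\bibitem[Mos73]{Moser}
J.~Moser.
\emph{Stable and Random Motions in Dynamical Systems}.
Princeton University Press, 1973.

\bibitem[Nel69]{Nelson}
E.~Nelson.
\emph{Topics in Dynamics I: Flows}.
Princeton University Press, 1969.

\end{thebibliography}

\end{document}
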